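# The optimal Schauder estimate for integro-differential equations of order one with non-even kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert, Jin and Shvydkoy proved that solutions of order-one integro-differential equations with $C^\alpha$, non-even kernels are $C^{1+\beta}$ for every $\beta<\alpha$. Later Schauder theorems for such equations have the same loss. We determine what happens at $\beta=\alpha$. The first derivatives have modulus of continuity $r^\alpha\log(1/r)$, and this modulus is attained. The full $C^{1+\alpha}$ estimate holds after a change of variables that depends only on the operator. It holds in the original variables exactly when an explicit drift is $C^\alpha$. For kernels with a general modulus $\omega$, a Lipschitz estimate holds if and only if $\int_0^1\omega(r)\log(1/r)\,dr/r<\infty$, so Dini continuity is not enough. All the estimates allow singular jump measures.

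## 1. Introduction

Write $Q_T=(-T,0]\times\mathbb R^n$, $p=(t,x)$, $|p-p'|=|t-t'|+|x-x'|$, $Du=(\partial_tu,\nabla u)$, and $\delta_yu(t,x)=u(t,x+y)-u(t,x)$. Throughout, $0<\alpha<1$.

### 1.1. Previous results

Imbert, Jin and Shvydkoy [IJS] study

$$\partial_tu=\mathrm{p.v.}\!\int\delta_yu\,(K+G)(p,y)\,dy+f\quad\text{in }Q_6,\tag{1.1}$$

where $K$ is even in $y$ and

$$\begin{aligned}&\lambda\le|y|^{n+1}K\le\Lambda,&&|y|^{n+1}|K(p,y)-K(p',y)|\le\Lambda|p-p'|^\alpha,\\&|y|^{n+1}|G|\le\Lambda\min(1,|y|)^\alpha,&&|y|^{n+1}|G(p,y)-G(p',y)|\le\Lambda\min(|p-p'|,|y|)^\alpha.\end{aligned}\tag{1.2}$$

The model is $K+G=m(t,x,x+y)|y|^{-n-1}$ with $m\in C^\alpha$ and $m\ge\lambda$. Their main theorem says that $C^{1+\alpha}$ solutions satisfy

$$\|u\|_{C^{1+\beta}(Q_1)}\le C_\beta\big(\|u\|_{L^\infty(Q_6)}+\|f\|_{C^\beta(Q_6)}\big)\qquad\text{for every }\beta<\alpha.\tag{1.3}$$

The strongest later results known to me are the following.

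* For elliptic equations in divergence form, Fall [F, Theorem 1.4] and, with singular kernels, Fernández-Real and Ros-Oton [FR, Theorem 1.4] prove interior Schauder estimates. At order one, both obtain only $C^{1+\beta}$ with $\beta<\alpha$.
* Dong, Jin and Zhang [DJZ] prove $C^{1+\alpha}$ estimates for $C^\alpha$ kernels and drifts, and $C^1$ estimates for Dini kernels and drifts. They also treat coefficients measurable in time. Their kernels are comparable to $|y|^{-n-1}$ and have vanishing first moment on every sphere. This cancellation fails in general under (1.2).
* Ling and Zhao [LnZ] and Hao, Wang and Wu [HWW] allow more degenerate kernels, but keep the cancellation condition at order one. Elliptic estimates for non-even stable-like kernels go back to Bass [B].
* Li and Zhao [LiZ] treat every nondegenerate stable operator of order less than one with a Hölder drift. They indicate an extension to variable jump measures lying between two stable ones.

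These results do not decide whether the loss in (1.3) is necessary.

### 1.2. Setting

A *modulus* is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ that is constant on $[1,\infty)$ and has $\omega(0)=0$, $\omega(1)\ge1$. It is subadditive and satisfies $\omega(sr)\le(1+s)\omega(r)$, as well as $\omega(r)\ge r$ for $r\le1$. Put $\omega_\alpha(r)=\min(1,r^\alpha)$ and

$$\|g\|_{\omega;Q}=\sup_Q|g|+\sup_{p\ne p'\in Q}\frac{|g(p)-g(p')|}{\omega(|p-p'|)}.$$

We call $\omega$ *log-Dini* if $\int_0^1\omega(s)\log(e/s)\,ds/s<\infty$. In that case we define two more moduli:

$$\tilde\omega(r)=\int_0^1\omega(\min(r,s))\frac{ds}s,\qquad\omega^\sharp(r)=\int_0^1\min\Big(1,\frac rs\Big)\,\omega(s)\log\frac es\,\frac{ds}s.$$

We have $\tilde\omega\ge\omega$. For $\omega=\omega_\alpha$, both $\tilde\omega$ and $\omega^\sharp$ are comparable to $r^\alpha\log(e/r)$ on $(0,1]$.

Let $\nu_p=\nu_p^+-\nu_p^-$ be signed Radon measures on $\mathbb R^n\setminus\{0\}$, Borel in $p\in Q_6$. Ellipticity of order $\sigma\in(0,2)$ means that, for all $|e|=1$ and $0<r\le1$,

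$$|\nu_p|(B_1^c)+\nu_p^-(\mathbb R^n\setminus\{0\})\le\Lambda,\qquad\lambda r^{2-\sigma}\le\int_{B_r}(e\cdot y)^2\,\nu_p^+(dy)\le\Lambda r^{2-\sigma}.\tag{E}$$

Let $\nu_p^o$ be the odd part of $\nu_p$. We say that $(H_\omega)$ holds if (E) holds with $\sigma=1$ and, for $0<r\le1$,

$$|\nu_p-\nu_{p'}|(B_r^c)\le\Lambda\frac{\omega(|p-p'|)}r,\qquad|\nu_p^o|(B_{2r}\setminus B_r)\le\Lambda\frac{\omega(r)}r.\tag{1.4}$$

We consider

$$\partial_tu=Lu+f,\qquad Lu(p)=\mathrm{p.v.}\!\int\delta_yu(p)\,\nu_p(dy).\tag{1.5}$$

The *drift* of $L$ is $b(p)=\int_{B_1}y\,\nu_p^o(dy)$.

Under (1.2), the measures $\nu_p=(K+G)\,dy$ satisfy $(H_{\omega_\alpha})$ with new constants, because $K+G\ge\frac\lambda2|y|^{-n-1}$ for small $y$. In that case $b=\int_{B_1}yG\,dy$.

A *solution* is a bounded continuous function $u\in L^\infty_tB^1_{\infty,1}$ that satisfies the equation, integrated in time, at every $x$. The Besov norm is recalled in Section 2. This class contains $L^\infty_tC_x^{1+\epsilon}$ solutions for every $\epsilon>0$.

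Unless stated otherwise, constants depend only on $n,\lambda,\Lambda$ and the moduli, exponents and time intervals involved.

### 1.3. Results

**Theorem A (the optimal modulus).** Let $\omega$ be log-Dini and assume $(H_\omega)$. Every solution of (1.5) in $Q_6$ satisfies, for $T<6$,

$$\|Du\|_{\omega^\sharp;Q_T}\le C\big(\|u\|_{L^\infty(Q_6)}+\|f\|_{\tilde\omega;Q_6}\big).\tag{1.6}$$

If the equation and the Besov regularity hold only locally for $x\in B_2$, then

$$\|Du\|_{\omega^\sharp;(-1,0]\times B_1}\le C\big(\|u\|_{\omega;Q_6}+\|f\|_{\tilde\omega;(-6,0]\times B_2}\big).\tag{1.7}$$

Both statements remain true for $\nu$ and $f$ merely measurable in $t$, if (1.4) and all the seminorms are restricted to pairs with $t=t'$.

**Theorem B (the endpoint).** Assume $(H_{\omega_\alpha})$, for example (1.2).

1. There is a map $\Psi(t,x)=x+\Phi(t,x)$, depending only on $L$, with $\|\Phi\|_{C^1(Q_6)}\le C$ and $|\nabla\Phi|\le\frac12$, that has the following property. Write any solution as $u(t,x)=U(t,\Psi(t,x))$. Then
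$$\|U\|_{C^{1+\alpha}(Q_1)}\le CA,\qquad A=\|u\|_{L^\infty(Q_6)}+\|f\|_{C^\alpha(Q_6)}.$$
2. For $p,p'\in Q_1$ with $\rho=|p-p'|\le1$,
$$|Du(p)-Du(p')|\le CA\rho^\alpha+C|\nabla u(p)|\,\rho^\alpha\log(e/\rho).$$
3. The following are equivalent:
   * (a) $b\in C^\alpha(Q_T)$ for all $T<6$;
   * (b) every solution with $f\in C^\alpha(Q_6)$ lies in $C^{1+\alpha}(Q_T)$ for all $T<6$.

   In that case (1.3) holds with $\beta=\alpha$, with a constant depending also on $\|b\|_{C^\alpha(Q_2)}$.

**Theorem C (sharpness).** Let $\omega$ be a modulus with $\omega(1)=1$. For $0\le\varepsilon<1$ put

$$m_\varepsilon(x,z)=1-\tfrac12\Big(\omega\big(\min(|x_1|,|z_1|)\big)-\varepsilon\Big)_+\mathbf 1_{\{x_1z_1<0\}}.$$

These functions are symmetric in $(x,z)$. The kernels $m_\varepsilon(x,x+y)|y|^{-n-1}$ satisfy $(H_\omega)$ uniformly in $\varepsilon$, and they satisfy (1.2) if $\omega=\omega_\alpha$.

There is $c_n>0$ such that, with $f=c_nx_1/(1+x_1^2)$, equation (1.5) has for each $\varepsilon>0$ a stationary solution $u_\varepsilon\in\bigcap_{\theta<1}C^{1+\theta}(\mathbb R^n)$ with $|u_\varepsilon|\le\pi$ and the following properties.

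1. If $\omega$ is not log-Dini, then $\partial_1u_\varepsilon(0)\to\infty$ as $\varepsilon\to0$.
2. If $\omega$ is log-Dini, then $u_\varepsilon$ converges in $C^1_{\rm loc}$ to a stationary solution $u$ for $m_0$. If also $\omega(r)r^{-a}$ is nonincreasing for some $a\in(0,1)$, then
$$\sup_{|x|\le r}|\nabla u(x)-\nabla u(0)|\ge c\,\omega^\sharp(r)\qquad\text{for all }0<r\le1.$$

For $\omega=\omega_\alpha$, part 2 forces $[\nabla u_\varepsilon]_{C^\alpha(B_{1/2})}\to\infty$. So **(1.3) is false for $\beta=\alpha$**, and $r^\alpha\log(e/r)$ is the best possible modulus.

Since $m_\varepsilon$ is symmetric, the same example shows that the loss at order one in [F, FR] cannot be removed. The additional regularity in $z$ assumed in [FR] holds because $m_\varepsilon$ is bounded and monotone in $z_1$.

For $\omega\asymp|\log r|^{-q}$ near zero, the exact threshold for a Lipschitz estimate is $q>2$. Under the cancellation condition of [DJZ], $q>1$ suffices.

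Theorem B shows that the loss comes only from the drift. Once the drift is Hölder, no evenness is needed at all. For a given vector field $b$, consider

$$L_p\phi(z)=b(p)\cdot\nabla\phi(z)+\int\big[\phi(z+y)-\phi(z)-\mathbf 1_{B_1}(y)\,y\cdot\nabla\phi(z)\big]\nu_p(dy),\tag{1.8}$$

and put $Lu(t,x)=L_{t,x}[u(t,\cdot)](x)$. The operator in (1.5) has this form, with $b$ equal to its drift.

**Theorem D (no evenness or cancellation).** Let $0<\sigma<2$, $\sigma+\alpha\ne2$, and $\max(1,\sigma)<\gamma<\min(2,\sigma+\alpha)$. Assume (E), $\sup_t\|b(t)\|_{C^\alpha}\le\Lambda$, and

$$|\nu_{t,x}-\nu_{t,x'}|(B_r^c)\le\Lambda|x-x'|^\alpha r^{-\sigma}\qquad(0<r\le1).$$

If $u\in L_t^\infty B^\gamma_{\infty,1}$ solves $\partial_tu=Lu+f$ in $Q_6$ with $L$ as in (1.8), then

$$\sup_{-1<t\le0}\|u(t)\|_{C^{\sigma+\alpha}}\le C\big(\|u\|_{L^\infty(Q_6)}+\sup_t\|f(t)\|_{C^\alpha}\big).$$

### 1.4. What is new, and sources of ideas

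The main new results are Theorems B and C. A logarithm already appears in the proof of [IJS, Lemma 2.3], where it is traded for the loss of exponent. Theorem A keeps it, and covers general moduli, singular measures and measurable time dependence. Theorem D removes the cancellation condition from the global linear estimates of [DJZ, LnZ], and needs no comparison with stable measures.

Frequency-localized maximum principles come from Wang and Zhang [WZ] and were used for Schauder theory in [LnZ]. Li and Zhao [LiZ] subdivide the dyadic annuli in order to treat singular stable measures. I also subdivide the annuli. I replace their argument along rays by a lower bound on the dissipation in the equation for $|v|^2$, in the spirit of Constantin and Vicol [CV].

Measuring continuity of the coefficients against test functions is in the spirit of [FR]. The map $\Psi$ is a Zvonkin transformation [Z]; see [P] for jump processes.

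## 2. A general dyadic estimate

Fix a radial $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and let $\varphi(\xi)=\chi(\xi)-\chi(2\xi)$. Let $\Delta_0$ and $\Delta_j$, $j\ge1$, be the Fourier multipliers in $x$ with symbols $\chi(\xi)$ and $\varphi(2^{-j}\xi)$. The norm of $B^\gamma_{\infty,1}$ is

$$N_\gamma(\phi)=\sum_{j\ge0}2^{j\gamma}\|\Delta_j\phi\|_\infty.$$

Let $\mathcal B_R$ be the set of complex functions with $|\phi|\le1$ and spectrum in $\overline{B_R}$. We use two standard facts [BCD, Chapter 2]:

* Bernstein's inequality: $|\nabla^k\phi|\le C_kR^k$ for $\phi\in\mathcal B_R$.
* For non-integer $s>0$, $\|\phi\|_{C^s}\asymp\sup_j2^{js}\|\Delta_j\phi\|_\infty$.

Summing over dyadic annuli shows that (E) implies $|\nu_p|(B_r^c)\le Cr^{-\sigma}$ for $r\le1$. It also shows that any measure with $|\nu|(B_r^c)\le Mr^{-\sigma}$ for all $r\le1$ satisfies

$$\int\min(1,|y|/r)^q\,|\nu|(dy)\le C_qMr^{-\sigma}\qquad(q>\sigma,\ 0<r\le1).\tag{2.1}$$

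Throughout this section, $L$ has the form (1.8), (E) holds, and $|b|\le\Lambda$.

**Lemma 2.1.** There are $\delta\in(0,\frac12)$, $R_0\ge1$ and $c,C>0$ with the following property. Let $R=|\xi|\ge R_0$. Let $v:[s,t]\times\mathbb R^n\to\mathbb C$ be bounded and continuous, with each $v(\tau)$ having spectrum in $\overline{B_{\delta R}(\xi)}$. If $\partial_\tau v=Lv+h$ in the integrated sense and $|h|\le H$, then

$$\|v(t)\|_\infty\le e^{-cR^\sigma(t-s)}\|v(s)\|_\infty+CR^{-\sigma}H.$$

*Proof.* Put $w=|v|^2$, $M(\tau)=\sup_xw(\tau,x)$ and $\kappa=\lambda R^\sigma/8$. For each $x$ and almost every $\tau$,

$$\partial_\tau w=Lw-\Gamma+2\operatorname{Re}(\bar vh),\qquad\Gamma=\int|\delta_yv|^2\,\nu_{\tau,x}(dy).\tag{2.2}$$

*Lower bound for $\Gamma$.* Write $v=e^{i\xi\cdot x}a$. Bernstein's inequality gives $|\nabla a|\le C\delta R\sqrt M$. Since

$$\delta_yv=(e^{i\xi\cdot y}-1)v+e^{i\xi\cdot(x+y)}\delta_ya,$$

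we have, for $|y|\le1/R$,

$$|\delta_yv|^2\ge\tfrac18(\xi\cdot y)^2w-C\delta^2R^2|y|^2M.$$

Integrate against $\nu^+$ over $B_{1/R}$, and bound the contribution of $\nu^-$ by $4\Lambda M$. For small $\delta$ and large $R_0$ this gives

$$\Gamma\ge\kappa w-(C\delta^2\Lambda R^\sigma+4\Lambda)M\ge\kappa w-\tfrac\kappa4M.\tag{2.3}$$

These choices also ensure $\Lambda\le\kappa/4$.

*Upper bound for $Lw$ near the supremum.* Let $\epsilon=M(\tau)-w(\tau,x)$. Let $C'$ denote constants that may depend on $v$, but not on $(\tau,x)$. The Hessian of $w$ is bounded, so $|\nabla w(\tau,x)|\le C'\sqrt\epsilon$. Also $\delta_yw\le\epsilon$. Therefore

$$\delta_yw-\mathbf 1_{B_1}y\cdot\nabla w\le C'\min(|y|^2,\sqrt\epsilon).$$

By (2.1), the integral of the right side against $\nu^+$ tends to zero with $\epsilon$. The drift and $\nu^-$ together contribute at most $\Lambda M+C'\sqrt\epsilon$ to $Lw$. Hence, uniformly in $(\tau,x)$,

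$$Lw\le\tfrac\kappa4M+o(1)\qquad\text{as }\epsilon\to0.\tag{2.4}$$

*Conclusion.* The function $w$ is Lipschitz in time, uniformly in $x$, so $M$ is Lipschitz. Let $\tau$ be a point of differentiability of $M$. For small $\eta>0$, choose $x$ with $w(\tau,x)\ge M(\tau)-\eta^2$. Then $M-w(\cdot,x)=O(\eta)$ on $[\tau-\eta,\tau]$, and

$$M(\tau)-M(\tau-\eta)\le\eta^2+w(\tau,x)-w(\tau-\eta,x).$$

Insert (2.2)–(2.4), divide by $\eta$, and let $\eta\to0$. We obtain

$$M'\le-\tfrac\kappa2M+2H\sqrt M\le-\tfrac\kappa4M+\frac{4H^2}\kappa.$$

Integrating this inequality proves the lemma. ∎

Now let $\gamma\ge\sigma$, let $\Omega$ be a modulus, and put $\Omega_j=\Omega(2^{-j})$. For the rest of the section assume that $\sum_j2^{j(\gamma-\sigma)}\Omega_j<\infty$. Assume also that, for all $R\ge1$ and $\phi\in\mathcal B_R$,

$$|L_p\phi(0)|\le\Lambda R^\gamma,\qquad|(L_p-L_{p'})\phi(0)|\le\Lambda\,\Omega(|p-p'|)R^\gamma\tag{C}$$

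whenever $t=t'$. For $N_\gamma(\phi)<\infty$ we define $L_p\phi=\sum_jL_p\Delta_j\phi$. By translation invariance,

$$\|L_p\phi\|_\infty\le CN_\gamma(\phi),\qquad\|(L_p-L_{p'})\phi\|_\infty\le C\,\Omega(|p-p'|)N_\gamma(\phi).\tag{2.5}$$

If $\gamma>\max(1,\sigma)$, this definition agrees with (1.8) by (2.1).

**Proposition 2.2.** Let $T\le6$, and let $u\in L^\infty_tB^\gamma_{\infty,1}$ solve $\partial_tu=Lu+f$ in $Q_T$. Suppose $|f|\le F$ and $|f(t,x)-f(t,x')|\le F\Omega(|x-x'|)$. Put $A=\|u\|_\infty+F$. For $T'<T$,

$$2^{j\sigma}\|\Delta_ju\|_{L^\infty(Q_{T'})}+\|(\partial_t-L)\Delta_ju\|_{L^\infty(Q_{T'})}\le CA\,\Omega_j\qquad(j\ge0).\tag{2.6}$$

If $u(-T)=0$, then (2.6) holds with $T'=T$ and $A=F$, with $C$ independent of $T$.

*Proof.* Shift the time interval to $(0,T]$ and write $N(t)=N_\gamma(u(t))$.

Decompose $\varphi$ into a finite sum of smooth functions $\varphi_l$ supported in balls $B_{\delta|\xi_l|}(\xi_l)$, where $\frac12\le|\xi_l|\le2$. For $j\ge1$, let $k$ be the convolution kernel of $\varphi_l(2^{-j}\xi)$. It is a rescaled Schwartz function of mean zero, so $\int|k(z)|\Omega(|z|)\,dz\le C\Omega_j$.

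Each frozen operator $L_{t,x}$ commutes with convolution. Hence $v=k*u$ solves $\partial_tv=Lv+h$, where

$$h(t,x)=\int k(z)\Big(f(t,x-z)-f(t,x)+(L_{t,x-z}-L_{t,x})[u(t)](x-z)\Big)dz.$$

By (2.5),

$$|h(t,x)|\le C\Omega_j\,(F+N(t)).\tag{2.7}$$

Apply Lemma 2.1 and sum over $l$. For all $j$ above a fixed $j_0$, and all $s<t$,

$$\|\Delta_ju(t)\|_\infty\le Ce^{-c2^{j\sigma}(t-s)}\|u(s)\|_\infty+C2^{-j\sigma}\Omega_j\Big(F+\sup_{[s,t]}N\Big).\tag{2.8}$$

Take $s=t/2$ and $J>j_0$. Use (2.8) for $j\ge J$, and $\|\Delta_ju\|_\infty\le C\|u\|_\infty$ for $j<J$. Then

$$N(t)\le C(2^{J\gamma}+t^{-\gamma/\sigma})\|u\|_\infty+\epsilon_J\Big(F+\sup_{[t/2,t]}N\Big),\qquad\epsilon_J=C\sum_{j\ge J}2^{j(\gamma-\sigma)}\Omega_j.$$

Fix $J$ so that $2^{\gamma/\sigma}\epsilon_J\le\frac12$. Multiply by $t^{\gamma/\sigma}$ and take the supremum over $t$, which is finite by assumption. Absorbing the last term gives $t^{\gamma/\sigma}N(t)\le CA$.

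For $t\ge T-T'$ we have $e^{-c2^{j\sigma}t/2}\le C2^{-j\sigma-j}\le C2^{-j\sigma}\Omega_j$. So (2.7) and (2.8) give (2.6) for $j>j_0$. For $j\le j_0$, (2.6) follows from $|u|+|\partial_tu|\le CA$.

If $u(0)=0$, take $s=0$ in (2.8). The same absorption gives

$$\sup_{[0,t]}N\le C\sup_{\tau\le t}\|u(\tau)\|_\infty+CF.$$

Since $|\partial_tu|\le CN+F$, Gronwall's inequality gives $N\le CF$. We conclude as before. ∎

*Proof of Theorem D.* For $\phi\in\mathcal B_R$, the bracket in (1.8) is bounded by $CR^\gamma\min(1,|y|)^\gamma$. By (2.1), condition (C) holds with $\Omega=\omega_\alpha$. Since $\gamma<\sigma+\alpha$, Proposition 2.2 applies. It gives $\|\Delta_ju\|_{L^\infty(Q_1)}\le CA2^{-j(\sigma+\alpha)}$. ∎

For $\sigma=1$ we now pass to estimates on $Du$. Put

$$\Omega^*(r)=\int_0^1\min\Big(1,\frac rs\Big)\Omega(s)\frac{ds}s.$$

Then $\Omega\le\Omega^*$, and $\Omega^*\le C\Omega$ if $\Omega=\omega_\beta$ with $0<\beta<1$.

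**Lemma 2.3.** Let $\sigma=1$. Suppose that (C) holds for all $p,p'$, and that

$$|L_p\phi(0)|\le\Lambda R\qquad(R\ge1,\ \phi\in\mathcal B_R).\tag{2.9}$$

1. The solution in Proposition 2.2 satisfies $\|Du\|_{\Omega^*;Q_{T'}}\le C(\|u\|_\infty+\|f\|_{\Omega;Q_T})$. If $u(-T)=0$, one may take $T'=T$ and omit $\|u\|_\infty$.
2. If $\Omega=\omega_\beta$ with $0<\beta<1$, then $L:C^{1+\beta}(Q_T)\to C^\beta(Q_T)$ is bounded.

Part 1 also holds with the hypotheses and conclusion restricted to pairs with $t=t'$.

*Proof.* Suppose that a function $u$ satisfies

$$2^j|\Delta_ju|+|\partial_t\Delta_ju|\le CA\Omega_j\qquad(j\ge0).\tag{2.10}$$

Then $N_\gamma(u(t))\le CA$, so $|\nabla u|+|Lu|\le CA$. Let $\rho=|p-p'|$ and

$$w_j=\Delta_ju(t,x+\cdot)-\Delta_ju(t',x'+\cdot).$$

By (2.10) and Bernstein's inequality, $\|w_j\|_\infty\le CA\Omega_j\min(2^{-j},\rho)$. Using (2.9),

$$\sum_j\big(|\nabla w_j(0)|+|L_pw_j(0)|\big)\le CA\sum_j\Omega_j\min(1,2^j\rho)\le CA\,\Omega^*(\rho).$$

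Moreover,

$$Lu(p)-Lu(p')=\sum_jL_pw_j(0)+(L_p-L_{p'})[u(t')](x').$$

Together with (2.5), this gives $\|\nabla u\|_{\Omega^*}+\|Lu\|_{\Omega^*}\le CA$.

In part 1, (2.10) follows from (2.6) and (2.9), and we finish with $\partial_tu=Lu+f$. In part 2, (2.10) holds with $A=\|u\|_{C^{1+\beta}}$. When $t=t'$, the argument uses no continuity of $L$ or $f$ in time. ∎

## 3. Proof of Theorem A

Let $\rho=|p-p'|$. Summing (1.4) over dyadic annuli gives $\int_{B_1}|y|\,|\nu_p^o|(dy)\le C$ and

$$\int_{B_1}|y|\,|\nu_p^o-\nu_{p'}^o|(dy)\le C\sum_{k\ge1}\min\big(\omega(\rho),\omega(2^{-k})\big)\le C\tilde\omega(\rho).\tag{3.1}$$

In particular, $\|b\|_{\tilde\omega;Q_6}\le C$. For $\phi\in\mathcal B_R$, write

$$L_p\phi(0)=\int\big[\phi(y)-\phi(0)-\mathbf 1_{B_{1/R}}\,y\cdot\nabla\phi(0)\big]\nu_p(dy)+\nabla\phi(0)\cdot\int_{B_{1/R}}y\,\nu_p^o(dy).$$

The bracket is bounded by $C\min(1,R|y|)^2$. By (2.1), (1.4) and (3.1),

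$$|L_p\phi(0)|\le CR,\qquad|(L_p-L_{p'})\phi(0)|\le CR\,\tilde\omega(\rho).\tag{3.2}$$

The first bound is uniform under truncation of $\nu_p$ to $|y|>\epsilon$. So the series definition of $L$ agrees with the principal value on $B^1_{\infty,1}$.

For $s\le1$ we have $\tilde\omega(s)=\omega(s)\log(1/s)+\int_0^s\omega(\tau)\,d\tau/\tau$. Also

$$\int_\tau^1\min(1,r/s)\,\frac{ds}s\le\min(1,r/\tau)\log(1/\tau).$$

Fubini's theorem therefore gives $\tilde\omega^*\le2\omega^\sharp$. In particular, $\sum_j\tilde\omega(2^{-j})<\infty$. Lemma 2.3 with $\gamma=1$ and $\Omega=\tilde\omega$ proves (1.6).

For (1.7), take $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. Then $\eta u$ is a solution in $Q_6$ with right-hand side

$$\eta f-uL\eta-\Gamma,\qquad\Gamma(p)=\int\delta_yu\,\delta_y\eta\,\nu_p(dy).$$

Normalize $\|u\|_{\omega;Q_6}=1$. By (3.2) and the smoothness of $\eta$, we have $\|uL\eta\|_{\tilde\omega}\le C$.

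To estimate $\Gamma$, note that $|\delta_yu|\le\omega(|y|)$ and $|\delta_y\eta|\le C\min(1,|y|)$. When $p$ is replaced by $p'$, these two factors change by at most $2\omega(\min(\rho,|y|))$ and $C\min(1,\rho)\min(1,|y|)$, respectively. Summing over annuli as in (3.1), and using (1.4) for the change in $\nu_p$, gives $\|\Gamma\|_{\tilde\omega}\le C$. Now apply (1.6) to $\eta u$.

Restricting every comparison to $t=t'$ proves the time-measurable statements. ∎

## 4. Proof of Theorem B

Fix $\theta=\alpha/2$ and $\beta=3\alpha/4$. By (1.4), the measures $\nu_p$ extend to $t=-6$ with the same bounds. By Theorem A, every solution with $f\in C^\alpha(Q_6)$ belongs to $C^{1+\beta}(Q_T)$ for $T<6$.

### Step 1. Solvability

For every $g\in C^\beta(Q_6)$ there is $W\in C^{1+\beta}(Q_6)$ with

$$\partial_tW=LW+g,\qquad W(-6)=0,\qquad\|W\|_{C^{1+\beta}}\le C\|g\|_{C^\beta}.$$

Indeed, the operators $L^{(s)}=sL-(1-s)(-\Delta)^{1/2}$, $0\le s\le1$, satisfy $(H_{\omega_\alpha})$ uniformly. For the lower bound in (E), note that negative parts contribute only $O(r^2)$ to the second moment on $B_r$.

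By (3.2), Lemma 2.3 applies with $\gamma=1$ and $\Omega=\omega_\beta$. Thus the maps

$$\partial_t-L^{(s)}:\{W\in C^{1+\beta}:W(-6)=0\}\to C^\beta$$

are bounded and uniformly bounded below. For $s=0$ the map is onto, by the classical Duhamel formula with the Poisson kernel. The method of continuity proves the claim.

### Step 2. The coordinates

For $\mu\ge1$, apply Step 1 componentwise to $g=e^{\mu t}b$. Proposition 2.2 on $[-6,t]$ involves only the spatial regularity of $g$. It gives

$$\|W(t)\|_{C^{1+\beta}(\mathbb R^n)}\le Ce^{\mu t},$$

with $C$ independent of $\mu$. The equation then gives $|\partial_tW|\le Ce^{\mu t}$, and hence $|W|\le Ce^{\mu t}/\mu$.

Set $\Phi=e^{-\mu t}W$. By interpolation, $|\nabla\Phi|\le\frac12$ once $\mu$ is large. Fix such a $\mu$. Then

$$\partial_t\Phi=L\Phi+b-\mu\Phi,\qquad\|\Phi\|_{C^{1+\beta}(Q_6)}\le C.\tag{4.1}$$

With $\Psi=x+\Phi$, the map $(t,x)\mapsto(t,\Psi(t,x))$ is a diffeomorphism of $Q_6$. Its first derivatives, and those of its inverse, are bounded in $C^\beta$.

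### Step 3. The transformed equation

Let $Y=Y_p(y)=y+\delta_y\Phi(p)$. Then $Y-y$ is bounded, and

$$\tfrac12|y|\le|Y|\le\tfrac32|y|,\qquad Y=\nabla\Psi(p)y+O(|y|^{1+\theta}).\tag{4.2}$$

With $z=\Psi(p)$, we have

$$Lu(p)=\mathrm{p.v.}\!\int[U(t,z+Y)-U(t,z)]\,\nu_p(dy),\qquad(L\Phi+b)(p)=\mathrm{p.v.}\!\int(Y-y\mathbf 1_{B_1^c})\,\nu_p(dy).$$

Since $\partial_tu=\partial_tU+\nabla U\cdot\partial_t\Phi$, equation (4.1) gives $\partial_tU=\hat LU+\hat f$. Here $\hat f(t,z)=f(p)$ and

$$\hat L_{t,z}\phi(0)=\mu\Phi(p)\cdot\nabla\phi(0)+\int I_p(y)\,\nu_p(dy),$$

$$I_p(y)=\phi(Y)-\phi(0)-\big(Y-y\mathbf 1_{B_1^c}(y)\big)\cdot\nabla\phi(0).$$

We check the hypotheses of Lemma 2.3 for $\hat L$, with $\gamma=1+\theta$ and $\Omega=\omega_\alpha$.

*Ellipticity.* The operator $\hat L$ has the form (1.8). Its measure is the image of $\nu_p$ under the injective map $Y_p$. Its drift is

$$\mu\Phi+\int\big(y\mathbf 1_{|y|\ge1}-Y\mathbf 1_{|Y|\ge1}\big)\nu_p(dy).$$

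This is bounded, because the integrand is bounded and vanishes for $|y|<\frac12$. The upper bounds in (E) follow from (4.2). For the lower bound,

$$\int_{|Y|<r}(e\cdot Y)^2\nu_p^+(dy)\ge\int_{B_{r/2}}\Big[\tfrac12(e\cdot\nabla\Psi\,y)^2-C|y|^{2+2\theta}\Big]\nu_p^+(dy)\ge cr-Cr^{1+2\theta}.$$

This proves (E) for small $r$, and so for all $r\le1$ with a smaller constant.

*The bound (2.9).* Let $\phi\in\mathcal B_R$. The region $|y|<1/R$ contributes at most $CR$ by Taylor's formula. On its complement, the term $\phi(Y)-\phi(0)$ also contributes at most $CR$. Finally, (4.2) and the bound on $\int_{B_1}|y|\,|\nu_p^o|$ give

$$\Big|\int_{|y|\ge1/R}(Y-y\mathbf 1_{B_1^c})\,\nu_p(dy)\Big|\le C.$$

Hence $|\hat L_{t,z}\phi(0)|\le CR$.

*Continuity.* Let $\rho=|p-p'|$, which is comparable to the distance between the image points. By the previous bound we may assume $\rho\le1$.

We have $|I_p|\le CR^{1+\theta}\min(1,|y|)^{1+\theta}$. By (2.1), replacing $\nu_p$ by $\nu_{p'}$ changes the integral by at most $CR^{1+\theta}\rho^\alpha$. The term $\mu\Phi\cdot\nabla\phi(0)$ changes by at most $CR\rho$.

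It remains to replace $I_p$ by $I_{p'}$. The gradient of the integrand with respect to $Y$ is $\nabla\phi(Y)-\nabla\phi(0)$, so

$$|I_p-I_{p'}|\le CR^{1+\theta}\min(1,|y|)^\theta\,|Y_p-Y_{p'}|.$$

Since $D\Phi\in C^\theta$,

$$|Y_p-Y_{p'}|\le C\min\big(|y|\rho^\theta,\ \rho\min(1,|y|)^\theta\big).$$

Use the first bound on $B_\rho$ and the second on its complement. As $2\theta=\alpha<1$,

$$\int|I_p-I_{p'}|\,|\nu_{p'}|\le CR^{1+\theta}\Big(\rho^\theta\!\int_{B_\rho}|y|^{1+\theta}|\nu_{p'}|+\rho\!\int_{B_\rho^c}\min(1,|y|)^{2\theta}|\nu_{p'}|\Big)\le CR^{1+\theta}\rho^\alpha.$$

This proves (C) with $\Omega=\omega_\alpha$, without a logarithm.

We have $U\in C^{1+\beta}(Q_5)$ with $\beta>\theta$, so $N_{1+\theta}(U(t))$ is bounded there. Lemma 2.3 on $Q_5$ proves part 1.

### Step 4. Proof of part 2

Apply Theorem A to (4.1), whose source $b-\mu\Phi$ has modulus $C\tilde\omega_\alpha$. On $Q_1$ this gives

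$$|D\Psi(p)-D\Psi(p')|\le C\rho^\alpha\log(e/\rho).$$

By the chain rule and part 1,

$$|Du(p)-Du(p')|\le CA\rho^\alpha+C|\nabla U(t,\Psi(p))|\,|D\Psi(p)-D\Psi(p')|.$$

Since $|\nabla U(t,\Psi(p))|\le2|\nabla u(p)|$, part 2 follows.

### Step 5. Proof of part 3

Put $L^0=L-b\cdot\nabla$. It satisfies (2.9) by (3.2). As in the proof of Theorem D, it satisfies (C) for all $p,p'$ with $\gamma=1+\theta$ and $\Omega=\omega_\alpha$.

If (a) holds, then $L$ satisfies the same conditions on each $Q_T$, $T<6$. Lemma 2.3 gives (b) and the stated estimate.

Conversely, assume (b). Take $U=\sin z_k$ and $U=\cos z_k$. By Lemma 2.3(2), $\hat LU\in C^\alpha(Q_6)$. By Step 3, $\sin\Psi_k$ and $\cos\Psi_k$ therefore solve (1.5) with right-hand sides in $C^\alpha(Q_6)$. So they belong to $C^{1+\alpha}(Q_T)$. The identity

$$D\Psi_k=\cos\Psi_k\,D(\sin\Psi_k)-\sin\Psi_k\,D(\cos\Psi_k)$$

shows that $\Phi\in C^{1+\alpha}(Q_T)$. Rewrite (4.1) as

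$$(\nabla\Psi)\,b=\partial_t\Phi-L^0\Phi+\mu\Phi.$$

The right side lies in $C^\alpha(Q_T)$ by Lemma 2.3(2), and so does $(\nabla\Psi)^{-1}$. Hence $b\in C^\alpha(Q_T)$. ∎

## 5. Proof of Theorem C

The function $\min(|x_1|,|z_1|)\mathbf 1_{\{x_1z_1<0\}}$ is the distance from $(x_1,z_1)$ to the set $\{x_1z_1\ge0\}$, so it is 1-Lipschitz. Consequently $\frac12\le m_\varepsilon\le1$, and

$$|m_\varepsilon(x,x+y)-1|\le\tfrac12\omega(|y|),\qquad|m_\varepsilon(x,x+y)-m_\varepsilon(x',x'+y)|\le\omega(|x-x'|).$$

This gives $(H_\omega)$. When $\omega=\omega_\alpha$, it also gives (1.2) with $K=|y|^{-n-1}$.

We look for solutions depending only on $x_1$. Integrating $|y|^{-n-1}$ in $y_2,\dots,y_n$ gives a constant multiple of $|y_1|^{-2}$. It therefore suffices to treat $n=1$, with $f=\pi x/(1+x^2)$.

### Step 1. Construction

Let $\mathcal A=(-\partial_x^2)^{1/2}$ and $k_\varepsilon=\frac12(\omega-\varepsilon)_+$. On odd functions, $L=-\pi\mathcal A+\mathcal R_\varepsilon$, where $\mathcal R_\varepsilon u$ is odd and

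$$\mathcal R_\varepsilon u(x)=\int_0^\infty\big(u(x)+u(z)\big)\frac{k_\varepsilon(\min(x,z))}{(x+z)^2}\,dz\qquad(x>0).$$

This operator preserves nonnegativity on $(0,\infty)$, and $|\mathcal R_\varepsilon u(x)|\le\|u\|_\infty/x$.

The fundamental solution of $\mathcal A$ is $-\frac1\pi\log|x|$. So the Green operator of $\pi\mathcal A$ on odd functions is

$$Sg(x)=\frac1{\pi^2}\int_0^\infty\log\Big|\frac{x+z}{x-z}\Big|\,g(z)\,dz.$$

Its kernel is positive for $x,z>0$, and

$$\int_0^\infty\log\Big|\frac{1+s}{1-s}\Big|\frac{ds}s=\frac{\pi^2}2.$$

Hence $S\mathcal R_\varepsilon$ has norm at most $\frac12$ on bounded odd functions. Define

$$u_\varepsilon=\sum_{i\ge0}(S\mathcal R_\varepsilon)^i\arctan.$$

On $(0,\infty)$ we have $\arctan x\le u_\varepsilon(x)\le\pi$, and $u_\varepsilon$ increases as $\varepsilon$ decreases.

Let $\varepsilon>0$. Then $k_\varepsilon$ is Lipschitz and vanishes near zero. So $\mathcal R_\varepsilon u_\varepsilon=V_1u_\varepsilon+V_2$, with $V_1,V_2$ bounded and Lipschitz.

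For odd $g$ with $|g|\le C/(1+|x|)$, we have $\pi\mathcal ASg=g$ in distributions. This follows by truncating $g$ and using dominated convergence. Also $\pi\mathcal A\arctan=f$, since the harmonic extension of $\arctan x$ is $\arctan(x/(1+s))$. Therefore

$$\pi\mathcal Au_\varepsilon=\mathcal R_\varepsilon u_\varepsilon+f.\tag{5.1}$$

For $j\ge1$ we have $\|\Delta_jv\|_\infty\le C2^{-j}\|\Delta_j\mathcal Av\|_\infty$. The right side of (5.1) is bounded, so $u_\varepsilon\in C^\theta$ for every $\theta<1$. The right side is then in $C^\theta$, so $u_\varepsilon\in C^{1+\theta}$. Thus $Lu_\varepsilon+f=0$ classically.

### Step 2. A lower bound

By (5.1), $\mathcal Au_\varepsilon\ge0$ on $(0,\infty)$. For $0<x\le1$,

$$\pi\mathcal Au_\varepsilon(x)\ge k_\varepsilon(x)\int_x^e\frac{\arctan z}{4z^2}\,dz\ge c\,k_\varepsilon(x)\log\frac ex.$$

Let $P_s(z)=s/(\pi(s^2+z^2))$ be the Poisson kernel. Differentiate the identity

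$$u_\varepsilon-P_r*u_\varepsilon=\int_0^rP_s*\mathcal Au_\varepsilon\,ds$$

at $x=0$. This is allowed because $\mathcal Au_\varepsilon\in C^\theta$. Since $\mathcal Au_\varepsilon$ is odd,

$$\begin{aligned}u_\varepsilon'(0)-(P_r*u_\varepsilon')(0)&=\int_0^r\!\!\int_0^\infty\frac{4sz}{\pi(s^2+z^2)^2}\,\mathcal Au_\varepsilon(z)\,dz\,ds\\&=\frac2\pi\int_0^\infty\frac{r^2}{z(r^2+z^2)}\,\mathcal Au_\varepsilon(z)\,dz.\end{aligned}$$

Hence, for $0<r\le1$,

$$u_\varepsilon'(0)-(P_r*u_\varepsilon')(0)\ge c\int_0^rk_\varepsilon(z)\log\frac ez\,\frac{dz}z.\tag{5.2}$$

Take $r=1$. We have $|P_1*u_\varepsilon'|\le C\|u_\varepsilon\|_\infty\le C$. If $\omega$ is not log-Dini, the right side of (5.2) tends to infinity by monotone convergence. This proves part 1.

### Step 3. The log-Dini case

By (3.2) and Proposition 2.2,

$$2^j\|\Delta_ju_\varepsilon\|_\infty\le C\tilde\omega(2^{-j})$$

uniformly in $\varepsilon$, and the right side is summable. The pointwise limit $u$ of $u_\varepsilon$ satisfies the same bounds, so $u\in B^1_{\infty,1}$.

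By dominated convergence in the dyadic sums, $u_\varepsilon'\to u'$ boundedly and locally uniformly, and $\mathcal Au_\varepsilon\to\mathcal Au$ pointwise. By monotone convergence, $\mathcal R_\varepsilon u_\varepsilon\to\mathcal R_0u$. Thus $u$ is a stationary solution for $m_0$. Define

$$\ell(r)=\int_0^{\min(r,1)}\omega(s)\log\frac es\,\frac{ds}s,\qquad\vartheta(r)=\sup_{|x|\le r}|u'(x)-u'(0)|.$$

Passing to the limit in (5.2) gives

$$c\,\ell(r)\le\int_{\mathbb R}P_r(z)\,\vartheta(|z|)\,dz\qquad(0<r\le1).\tag{5.3}$$

Now suppose that $\omega(r)r^{-a}$ is nonincreasing. The substitution $s=r\tau$ shows that $\ell(r)r^{-a}$ is nonincreasing too. For $r\le1$, concavity gives $\omega(r)\log(e/r)\le\ell(r)$, and so

$$\ell(r)\le\omega^\sharp(r)\le\ell(r)+\frac{\omega(r)\log(e/r)}{1-a}\le C\ell(r).$$

Theorem A therefore gives $\vartheta\le C\ell$ on $(0,\infty)$. For $M\ge1$, split the integral in (5.3) at $|z|=Mr$:

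$$c\,\ell(r)\le\vartheta(Mr)+C\ell(r)\int_{Mr}^\infty\frac r{z^2}\Big(\frac zr\Big)^adz\le\vartheta(Mr)+CM^{a-1}\ell(r).$$

Fix $M$ so large that $CM^{a-1}\le c/2$, and replace $r$ by $r/M$. For $0<r\le1$ we obtain

$$\vartheta(r)\ge\tfrac c2\,\ell(r/M)\ge\tfrac c2M^{-a}\ell(r)\ge c'\,\omega^\sharp(r).$$

This proves part 2. ∎

## References

Theorem and lemma numbers refer to the arXiv versions.

* [B] R. F. Bass, *Regularity results for stable-like operators*, J. Funct. Anal. 257 (2009).
* [BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
* [CV] P. Constantin, V. Vicol, *Nonlinear maximum principles for dissipative linear nonlocal operators and applications*, Geom. Funct. Anal. 22 (2012).
* [DJZ] H. Dong, T. Jin, H. Zhang, *Dini and Schauder estimates for nonlocal fully nonlinear parabolic equations with drifts*, arXiv:1710.01253.
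* [F] M. M. Fall, *Regularity results for nonlocal equations and applications*, arXiv:1806.09139.
* [FR] X. Fernández-Real, X. Ros-Oton, *Schauder and Cordes–Nirenberg estimates for nonlocal elliptic equations with singular kernels*, arXiv:2308.11383.
* [HWW] Z. Hao, Z. Wang, M. Wu, *Schauder's estimates for nonlocal equations with singular Lévy measures*, arXiv:2002.09887.
* [IJS] C. Imbert, T. Jin, R. Shvydkoy, *Schauder estimates for an integro-differential equation with applications to a nonlocal Burgers equation*, Ann. Fac. Sci. Toulouse Math. (6) 27 (2018), 667–677.
* [LiZ] Y. Li, G. Zhao, *On the Schauder estimates for non-local equations with drift: the supercritical case*, arXiv:2608.09051.
* [LnZ] C. Ling, G. Zhao, *Nonlocal elliptic equation in Hölder space and the martingale problem*, arXiv:1907.00588.
* [P] E. Priola, *Pathwise uniqueness for singular SDEs driven by stable processes*, Osaka J. Math. 49 (2012).
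* [WZ] H. Wang, Z. Zhang, *A frequency localized maximum principle applied to the 2D quasi-geostrophic equation*, Comm. Math. Phys. 301 (2011).
* [Z] A. K. Zvonkin, *A transformation of the phase space of a diffusion process that removes the drift*, Math. USSR-Sb. 22 (1974).
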